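\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}

\begin{document}

\title{Two rotations and the quantum images of Johnson subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funar and Kohno that, apart from six
levels, quantum representations map every Johnson subgroup onto a group
containing a free non-abelian group. One pair of $2\times 2$ matrices handles
all these levels in every genus $g\geq 2$, including the genus two cases left
out of the original statement.
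\end{abstract}

\section{Introduction and statements}

The purpose of this note is to give an elementary proof that the quantum images
of Johnson subgroups contain free non-abelian groups. Funar \cite{F} showed that
the image of the mapping class group is infinite outside a short list of cases,
and Masbaum \cite{Mas} exhibited elements of infinite order in it. A level left
open in genus two was treated by Egsgaard and J{\o}rgensen \cite{EJ}. At prime
levels Larsen and Wang \cite{LW} proved that the image is dense, and density then
passes to Johnson subgroups (see \cite{BD}, Section 5). The result for general
levels which concerns us here is due to Funar and Kohno \cite{FK}.

We keep their indexing of the representations. Let $M_g$ be the mapping class
group of the closed oriented surface $\Sigma_g$ of genus $g$, and let
$\mathcal V_n$ denote the TQFTs constructed in \cite{BHMV}.

\begin{definition}
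Let $p\geq 3$ and $p\not\equiv 2 \pmod 4$. Fix a root of unity $A$, of order $p$
if $p$ is even and of order $2p$ if $p$ is odd. We write $\rho_p$ for the
projective representation of $M_g$ given, at this value of $A$, by
$\mathcal V_{p/2}$ in the even case and by $\mathcal V_p$ in the odd case.
\end{definition}

A particular $A$ is chosen in \cite{FK}, but our proof applies to all of them. Put
\[
\zeta=A^4,\qquad
r=\begin{cases} p/4, & \text{if $p$ is even;}\\ p, & \text{if $p$ is odd.}\end{cases}
\]
Then $\zeta$ is a primitive $r$-th root of unity.

Let $\pi=\pi_1(\Sigma_g)$, with lower central series $\pi_{(1)}=\pi$,
$\pi_{(k+1)}=[\pi,\pi_{(k)}]$. The Johnson subgroup $I_g(k)$ is the kernel of the
outer action of $M_g$ on $\pi/\pi_{(k+1)}$. In particular $I_g(0)=M_g$, and
$I_g(1)$ is the Torelli group.

\begin{theorem}\label{main}
Let $g\geq 2$ and $p\not\in\{3,4,8,12,16,24\}$. Then $\rho_p(I_g(k))$ contains a
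free non-abelian group, for every $k\geq 0$.
\end{theorem}

This contains Theorem 1.1 of \cite{FK}, where for $g=2$ it is further assumed that
$p$ is even and $p\neq 40$. Notice that the hypothesis on $p$ says exactly that
$r\geq 5$ and $r\neq 6$.

The idea is to let two Dehn twists act on the plane associated to a four-holed
sphere with boundary colors $(1,1,2,2)$, the color $1$ being replaced by $p-3$
when $p$ is odd. The invariant Hermitian form on this plane is
\[ |x|^2+(\zeta+\zeta^{-1})|y|^2 .\]
When $r\geq 5$ and $r\neq 6$, some Galois conjugate of $\zeta$ has negative real
part. For that conjugate the two twists are rotations of the hyperbolic plane
with different centers, and ping-pong applies. The only results we quote are the
standard description of the TQFT by colored graphs and the ping-pong lemma.

By comparison, the proof in \cite{FK} identifies images of Burau's representation
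with triangle groups, and it uses the classification of finite subgroups of
$SO(3)$, Milnor invariants and several embeddings of holed spheres. For $p=40$
it also needs a Zariski density theorem and the Tits alternative. The second
proof outlined there rests on \cite{LW} and the Tits alternative.

The earlier work closest to ours is that of Koberda and Santharoubane
(\cite{KS}, Theorem 4.1 and Corollary 4.2). They considered the same colors
$(1,1,2,2)$ and obtained a free group for all sufficiently large odd $p$, by
estimating a trace and playing ping-pong with a loxodromic element and its
conjugate by a power of a twist. Changing the root of unity to detect infinite
order goes back to \cite{Mas}, and indefinite forms were used to prove
infiniteness by Korinman \cite{Kor}. The descent along the Johnson filtration by
commutators is taken from the second proof in \cite{FK}. What we add is the
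observation that, for these colors, the sign of the form settles every level in
the theorem at once, by means of separating twists already present in genus two.

\section{Rotations of the hyperbolic plane and free groups}

We start with a classical fact of hyperbolic geometry (compare \cite{Bea}), and
include its proof.

\begin{lemma}\label{rot}
Let $X$ be a rotation of the hyperbolic plane of order at least $4$, and let $Y$
be an orientation-preserving isometry which moves the center of $X$. Then the
group $\langle X,YXY^{-1}\rangle$ contains a free group of rank two.
\end{lemma}

\begin{proof}
Use the unit disk model, with $X$ centered at $0$, and write
\[
X=\begin{pmatrix}\lambda&0\\0&\bar\lambda\end{pmatrix},\quad
Y=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
|\lambda|=1,\quad |\alpha|^2-|\beta|^2=1.
\]
By hypothesis $\lambda\neq\bar\lambda$ and $\beta\neq 0$. The element
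$h=XYX^{-1}Y^{-1}$ belongs to our group, and
\[
{\rm tr}\,h=2|\alpha|^2-(\lambda^2+\bar\lambda^2)|\beta|^2
=2+|\lambda-\bar\lambda|^2|\beta|^2>2 .
\]
So $h$ is hyperbolic, with two fixed points $\xi_+,\xi_-$ on the unit circle.

The rotations $X,X^2,X^3$ are distinct and non-trivial. Hence none of them fixes
$\xi_+$ or $\xi_-$, at most one takes $\xi_+$ to $\xi_-$, and at most one takes
$\xi_-$ to $\xi_+$. Thus for some $j\in\{1,2,3\}$ the hyperbolic elements $h$ and
$h'=X^jhX^{-j}$ have no common fixed point.

Choose neighborhoods $U,U'$ of their fixed point sets in the circle, with
disjoint closures. If $N$ is large, then $h^{Nl}(U')\subset U$ and
$(h')^{Nl}(U)\subset U'$ for all integers $l\neq 0$. By the ping-pong lemma
(\cite{Har}, II.B), these inclusions imply that $h^N$ and $(h')^N$ freely generate
a free group.
\end{proof}

Let now $\zeta$ be any primitive $r$-th root of unity, where $r\geq 5$, and put
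$\tau=\zeta+\zeta^{-1}$. Since $r\neq 3$ we have $\tau\neq -1$, so the vectors
$(1,1)$ and $(\tau,-1)$ are independent. We define
$X_\zeta,Y_\zeta\in GL(2,\Q(\zeta))$ by their eigenvectors:
\begin{equation}\label{XY}
\begin{aligned}
X_\zeta(1,1)&=(1,1), &\qquad X_\zeta(\tau,-1)&=\zeta^2(\tau,-1),\\
Y_\zeta(1,0)&=(1,0), &\qquad Y_\zeta(0,1)&=\zeta^3(0,1).
\end{aligned}
\end{equation}

\begin{proposition}\label{free}
If $r\geq 5$ and $r\neq 6$, then the subgroup of $PGL(2,\C)$ generated by $X_\zeta$
and $Y_\zeta X_\zeta Y_\zeta^{-1}$ contains a free group of rank two.
\end{proposition}

\begin{proof}
The Galois automorphism $\zeta\mapsto\zeta'$ induces an automorphism of the group
$PGL(2,\Q(\zeta))$ taking $X_\zeta,Y_\zeta$ to $X_{\zeta'},Y_{\zeta'}$. We are
therefore free to choose the primitive root. Take $\zeta=\exp(2\pi i s/r)$, where
\[
s=\begin{cases}
(r-1)/2, & \text{if $r$ is odd;}\\
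r/2-1, & \text{if $r\equiv 0\pmod 4$;}\\
r/2-2, & \text{if $r\equiv 2\pmod 4$.}
\end{cases}
\]
Then $s$ is prime to $r$. Our hypothesis on $r$ gives $r/4<s<r/2$, so that
$\tau<0$.

Both eigenbases in (\ref{XY}) are orthogonal for the Hermitian form
$|x|^2+\tau|y|^2$, and all eigenvalues have modulus one. Hence $X_\zeta$ and
$Y_\zeta$ preserve this form. In the coordinate $z=x/y$ they preserve the disk
$|z|^2<-\tau$ of negative lines, which is a model of the hyperbolic plane.

The fixed points $1$ and $-\tau$ of $X_\zeta$ are distinct positive numbers with
product $-\tau$, so one of them lies in the disk. Thus $X_\zeta$ is a rotation
about a point other than $0$. Its order is that of $\zeta^2$, namely
$r/\gcd(r,2)\geq 4$. Finally $Y_\zeta$ acts by $z\mapsto\zeta^{-3}z$, and
$\zeta^3\neq1$, so it moves the center of $X_\zeta$. Lemma \ref{rot} applies.
\end{proof}

\section{Johnson subgroups and proof of Theorem \ref{main}}

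\subsection{Proof of Theorem \ref{main}}

Let $V$ be the vector space on which $\rho_p$ acts, and let $t_a$ denote the Dehn
twist along a simple closed curve $a$. We use two statements, proved in sections
\ref{pfplane} and \ref{pfcomm} below. In the first one, $\zeta=A^4$ again.

\begin{proposition}\label{plane}
Let $g\geq 2$ and $r\geq 5$. There are simple closed curves $a,b$ on $\Sigma_g$,
with $a$ separating, and a plane $W\subset V$ invariant under $\rho_p(t_a)$ and
$\rho_p(t_b)$. In a suitable basis of $W$ these two elements act, up to scalars,
by $X_\zeta$ and $Y_\zeta$ respectively.
\end{proposition}

\begin{proposition}\label{comm}
For $k\geq 1$ we have $[I_g(k),I_g(k)]\subset I_g(k+1)$.
\end{proposition}

The mapping classes $t_a$ and $t_bt_at_b^{-1}$ are twists along separating curves.
They act trivially on homology, and so they generate a subgroup $L$ of $I_g(1)$.
By Proposition \ref{plane}, restriction to $W$ maps $\rho_p(L)$ onto the group of
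Proposition \ref{free}. Preimages of two free generators generate a free group of
rank two in $\rho_p(L)$. This proves the theorem for $k\leq 1$.

If $k\geq 1$ and $F\subset\rho_p(I_g(k))$ is free non-abelian, then $[F,F]$ is
also free non-abelian, and it lies in $\rho_p(I_g(k+1))$ by Proposition
\ref{comm}. The theorem follows by induction on $k$. \qed

\subsubsection{Proof of Proposition \ref{plane}}\label{pfplane}

We first recall the standard description of $V$. The colors are
$0,1,\ldots,r-2$ for even $p$, and $0,2,\ldots,r-3$ for odd $p$. A triple of colors
is admissible if it satisfies the triangle inequalities and its sum is even and
at most $2r-4$. Set
\[
[n]=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}},\qquad
\langle n\rangle=(-1)^n[n+1],\qquad \mu_n=(-A)^{n(n+2)},
\]
and let $\langle i,j,n\rangle$ be the Kauffman bracket of the planar theta graph
colored by an admissible triple $(i,j,n)$. For colors and admissible triples, the
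numbers $\langle n\rangle$ and $\langle i,j,n\rangle$ are real and non-zero.

Write $\Sigma_g$ as the boundary of a handlebody, which is a regular neighborhood
of a banded trivalent graph $G$. A coloring $\sigma$ of the edges of $G$ is
admissible if the triple $\sigma(v)$ at each vertex $v$ is admissible. It then
defines a vector $u_\sigma\in V$. The following facts hold; see \cite{BHMV},
Section 4, in particular Theorems 4.11 and 4.14, and \cite{KL,MV} for recoupling.

\begin{enumerate}
\item[(a)] The $u_\sigma$ form a basis of $V$. It is orthogonal for the Hermitian
form of the TQFT, which does not depend on $G$, and
\[
(u_\sigma,u_\sigma)=C\,\frac{\prod_{v}\langle\sigma(v)\rangle}
{\prod_{e}\langle\sigma(e)\rangle}.
\]
The products run over the vertices and the edges of $G$, and $C\neq0$ is
independent of $\sigma$.
\item[(b)] Up to a scalar independent of $\sigma$, the Dehn twist along the
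meridian of an edge $e$ multiplies $u_\sigma$ by $\mu_{\sigma(e)}$.
\item[(c)] Let $G'$ be obtained from $G$ by the Whitehead move replacing an edge
$e$ by an edge $e'$. Then $u_\sigma$ is a linear combination of the vectors of
those admissible colorings of $G'$ which agree with $\sigma$ off $e'$. If
$\sigma(e)=0$, so that $e$ joins two strands colored $i$ and $j$, then the
coloring which gives $e'$ the color $n$ has coefficient
$\langle n\rangle/\langle i,j,n\rangle$.
\end{enumerate}

We use the two colors
\[
(c,d)=\begin{cases}(1,3), & \text{if $p$ is even;}\\
(p-3,\,p-5), & \text{if $p$ is odd.}\end{cases}
\]
Since $r\geq5$, the triples $(c,c,m)$ and $(2,2,m)$ are admissible for
$m\in\{0,2\}$, while $(c,2,n)$ is admissible exactly for $n\in\{c,d\}$. Moreover,
\begin{equation}\label{ratios}
\frac{\langle d\rangle}{\langle c\rangle}=\frac{[4]}{[2]}=\tau,\qquad
\frac{\mu_d}{\mu_c}=A^{12}=\zeta^3,\qquad \frac{\mu_2}{\mu_0}=A^8=\zeta^2 .
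\end{equation}
This is immediate for even $p$. For odd $p$ it follows from $(-A)^p=1$, which gives
$[p-n]=-[n]$, $\mu_{p-3}=(-A)^3$ and $\mu_{p-5}=(-A)^{15}$.

Let $G$ be the planar graph made of two circles joined by an edge $e$. If $g>2$,
attach $g-2$ more circles to the first one by stems; these extra circles and stems
will always have color $0$. The planar Whitehead move on $e$ turns the first two
circles and $e$ into a theta graph with middle edge $e'$. Let $a$ and $b$ be the
meridians of $e$ and $e'$. The edge $e$ separates $G$, so the curve $a$ separates
$\Sigma_g$. Consider the following basis vectors, associated to $G$ and to the new
graph $G'$ respectively (the edges of color $0$ added for $g>2$ are not drawn):

\begin{center}
\begin{tikzpicture}[thick,scale=0.85]
\draw (0,0) circle (0.7);
\draw (3,0) circle (0.7);
\draw (0.7,0)--(2.3,0);
\node at (-0.95,0) {$c$};
\node at (3.95,0) {$2$};
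\node at (1.5,0.3) {$m$};
\node at (1.5,-1.3) {$v_m,\quad m\in\{0,2\}$};
\draw (8.5,0) ellipse (1.7 and 0.7);
\draw (8.5,-0.7)--(8.5,0.7);
\node at (6.55,0) {$c$};
\node at (10.45,0) {$2$};
\node at (8.8,0) {$n$};
\node at (8.5,-1.3) {$w_n,\quad n\in\{c,d\}$};
\end{tikzpicture}
\end{center}

Thus $v_m$ gives the first two circles the colors $c$ and $2$ and gives $e$ the
color $m$. The vector $w_n$ has the same colors off $e'$ and the color $n$ on $e'$.

Let $W$ be the plane spanned by $w_c$ and $w_d$, and take coordinates $(x,y)$ on
$W$ with respect to the basis $(f_c,f_d)$, where
\[ f_n=\frac{\langle n\rangle}{\langle c,2,n\rangle}\,w_n .\]
By (b) and (\ref{ratios}), $t_b$ preserves $W$ and acts on it as a multiple of
$Y_\zeta$.

By (a) we have $(w_n,w_n)=C'\langle c,2,n\rangle^2/\langle n\rangle$, with $C'\neq0$
independent of $n$, and hence $(f_n,f_n)=C'\langle n\rangle$. By (\ref{ratios}), the
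Hermitian form on $W$ is therefore a non-zero multiple of $|x|^2+\tau|y|^2$.

By (c) both $v_0$ and $v_2$ lie in $W$, and $v_0=f_c+f_d=(1,1)$. By (a) the vector
$v_2$ is non-zero and orthogonal to $v_0$, so it is proportional to $(\tau,-1)$.
Applying (b) and (\ref{ratios}) to $v_0$ and $v_2$, we find that $t_a$ preserves $W$
and acts on it as a multiple of $X_\zeta$. \qed

\subsubsection{Proof of Proposition \ref{comm}}\label{pfcomm}

This fact is classical (compare \cite{And}), and the proof is short. Represent two
elements of $I_g(k)$ by automorphisms $\varphi,\psi$ of $\pi$. After composing with
inner automorphisms, we may assume that both induce the identity on
$\pi/\pi_{(k+1)}$. Let them act on $Q=\pi/\pi_{(k+2)}$. The subgroup
$Z=\pi_{(k+1)}/\pi_{(k+2)}$ is central in $Q$, and for every $x\in Q$ we have
\[ \varphi(x)=xz,\qquad \psi(x)=xz',\qquad\text{for some } z,z'\in Z .\]
It follows that $\varphi$ and $\psi$ fix every commutator of $Q$. Since $k\geq1$
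we have $Z\subset[Q,Q]$, so they fix $Z$ pointwise. Therefore
$\varphi\psi(x)=xzz'=\psi\varphi(x)$, and $[\varphi,\psi]$ acts trivially on $Q$.
\qed

\subsection{Remarks on the construction}

\begin{remark}
The free subgroup found in $\rho_p(I_g(1))$ is generated by the images of
$[t_a,t_b]^N$ and $t_a^j[t_a,t_b]^Nt_a^{-j}$, for some $j\in\{1,2,3\}$ and any large
$N$. We have not estimated $N$. For $g\geq4$, the paper \cite{FK} also contains
supplementary statements about specific words, which are not part of its main
theorem and are not reproved here.
\end{remark}

\begin{remark}
For even $p$, the same computation with the colors $(1,1,1,1)$ used in
\cite{F,Mas,FK} gives the form $|x|^2+(1+\tau)|y|^2$. This is indefinite only when
$\tau<-1$, and no primitive $10$-th root of unity satisfies that inequality. This
explains why $p=40$ is a special case in those papers. The colors $(1,1,2,2)$
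require only $\tau<0$.
\end{remark}

\end{document}
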